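\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\calo}{\mathcal O}\newcommand{\cala}{\mathcal A}\newcommand{\cali}{\mathcal I}
\newcommand{\calg}{\mathcal G}\newcommand{\calk}{\mathcal K}\newcommand{\calz}{\mathcal Z}
\newcommand{\cale}{\mathcal E}\newcommand{\call}{\mathcal L}\newcommand{\calf}{\mathcal F}
\newcommand{\scrp}{\mathscr P}\newcommand{\frko}{\mathfrak o}\newcommand{\frkb}{\mathfrak b}
\newcommand{\U}{\mathrm U}\newcommand{\GL}{\mathrm{GL}}\newcommand{\St}{\mathrm{St}}
\newcommand{\Iw}{\mathrm{Iw}}\newcommand{\Tb}{\overline T}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}
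\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Refined exceptional zero formulae for $\U(n+1)\times\U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the refined exceptional zero conjecture of Mazur and Tate for theta elements on the definite unitary groups $\U(n+1)\times\U(n)$, for every $n$.
Each split Steinberg place contributes $n$ trivial zeros in the integral group ring. Under hypotheses on the residual Galois representation, the leading term is given by multiplicative periods, including their tame parts.
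\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to extend the refined exceptional zero formula of Mazur and Tate \cite{MT} from elliptic curves to Rankin--Selberg products of arbitrary rank.
Their conjecture is a congruence in the group ring of a finite abelian extension. It says that each prime of split multiplicative reduction forces a zero of the modular element, and that the leading coefficient is governed by the image of the Tate period under the reciprocity map.
It thus involves the Tate period modulo the prime itself, which no $p$-adic logarithm can detect.
We work in the anticyclotomic setting of Bertolini and Darmon \cite{BD96}, with $\U(n+1)\times\U(n)$ in place of a quaternion algebra and its torus.

Let $E$ be a totally imaginary quadratic extension of a totally real field $F$, and let $n\geq1$.
We fix a non-empty finite set $S$ of finite places of $F$ which are {\it split} in $E$. For each $v\in S$ we choose a place of $E$ above $v$ and identify its completion with $F_v$.
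No condition is put on the residue characteristics.

\subsection{Steinberg forms on $\U(n+1)\times\U(n)$}

Let $V$ be a totally positive definite Hermitian space of dimension $n$ over $E$, and let $V^\sharp=V\oplus E\mathbf e$ be the orthogonal sum with $(\mathbf e,\mathbf e)=1$. Put
\begin{align*}
G&=\U(V^\sharp), & H&=\U(V), & G_S&=\prod_{v\in S}\GL_{n+1}(F_v), & H_S&=\prod_{v\in S}\GL_n(F_v).
\end{align*}
Take open compact subgroups $K^S\subset G(\Af^S)$ and $J^S\subset K^S\cap H(\Af^S)$. We assume that
\begin{equation}\label{neat}
G(F)\cap gK^SCg^{-1}=\{1\}\text{ for all $g\in G(\Af)$ and compact subgroups $C\subset G_S$.}\tag{neat}
\end{equation}
This holds when $K^S$ is small enough at one place.
For an abelian group $A$ let $\cala_G(A)$ be the smooth $G_S$-module of locally constant functions $G(F)\backslash G(\Af)/K^S\to A$. Define $\cala_H(A)$ in the same way with $J^S$.

Let $X_G$ and $X_H$ be the spaces of complete flags for $G_S$ and $H_S$, and let $\calo$ be a commutative ring.
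A {\it Steinberg form} on $G$ over $\calo$ is a $G_S$-equivariant map
\[\varphi:C^\infty(X_G,\ZZ)\to\cala_G(\calo)\]
which kills the functions pulled back from smaller flag varieties.
Let $\pi$ be an irreducible automorphic representation of $G$ such that $\pi_\infty$ is trivial and $\pi_v$ is the Steinberg representation for $v\in S$. Every $\calo$-valued vector $\varphi_0\in\pi$ fixed by $K^S$ and an Iwahori subgroup of $G_S$ then gives a Steinberg form (see Lemma \ref{lem:poisson}). We say that it {\it belongs to} $\pi$ if $\varphi_0\neq0$.

Fix Steinberg forms $\varphi$ on $G$ and $\varphi'$ on $H$. Put $X=X_G\times X_H$ and define
\begin{align*}
\Phi&:C^\infty(X,\ZZ)\to\cala_H(\calo), & \Phi(f\otimes f')&=\varphi(f)|_{H(\Af)}\cdot\varphi'(f').
\end{align*}

\subsection{Theta elements}

Let $L$ be a finite abelian extension of $E$ whose reciprocity map $\rec$ is trivial on the id\`eles of $F$. Put $\calg=\Gal(L/E)$.
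Define $\kappa:H(F)\backslash H(\Af)\to\calg$ by $\kappa(h)=\rec(z)$, where $\det h=z/\bar z$. We suppose that $\kappa(J^S)=1$.
On $\GL_n(F_v)$ we have $\kappa=\rec_v\circ\det$.

The group $H_S$ acts simply transitively on an open subset of $X$, which we identify with $H_S$ in \S\ref{ssec:Y}. The theta element is
\[\Theta_L=\sum_{h\in H(F)\backslash H(\Af)/J^SJ}\Phi(\mathbf 1_J)(h)\,\kappa(h)\in\calo[\calg],\]
where $J$ is an open compact subgroup of $H_S\cap\ker\kappa$. By \eqref{neat} it does not depend on $J$.
Put $\calk=\prod_{v\in S}\GL_n(\frko_v)$. In \S\ref{ssec:Y} we also define a $\calk$-stable open compact subset $Y^0$ of $X$. The associated period is
\[\scrp=\sum_{h\in H(F)\backslash H(\Af)/J^S\calk}\Phi(\mathbf 1_{Y^0})(h)\in\calo.\]
Both are square roots of central values in the following sense.

\begin{proposition}\label{prop:interp}
Let $\calo\subset\CC$. Suppose that $\varphi$ and $\varphi'$ come from factorizable vectors in tempered automorphic representations $\pi$ and $\sigma$.
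There is a constant $C>0$ such that for every character $\chi$ of $\calg$
\begin{align*}
|\chi(\Theta_L)|^2&=C\,\alpha(\chi)\,L\bigl(\tfrac12,\pi\times\sigma\otimes\chi\bigr)\prod_{v\in S}e_v(\chi), &
|\scrp|^2&=C\,\alpha(1)\,L\bigl(\tfrac12,\pi\times\sigma\bigr).
\end{align*}
Here $\alpha(\chi)$ is the product of the normalized Ichino--Ikeda integrals at the finite places outside $S$. If $c_v$ is the exponent of the conductor of $\chi_v=\chi\circ\rec_v$, then
\[e_v(\chi)=\begin{cases}|1-\chi_v(\varpi_v)|^{2n}&\text{if $c_v=0$,}\\
(\mathbf Nv)^{c_vn(n+1)(2n+1)/6-(n^3-n)/3}&\text{if $c_v>0$.}\end{cases}\]
\end{proposition}

\subsection{The order of vanishing}

Let $\cali$ be the augmentation ideal of $\calo[\calg]$. For $v\in S$ let $\cali_v\subset\cali$ be the ideal generated by $\rec_v(y)-1$ for $y\in F_v^\times$.

\begin{theorem}\label{thm:van}
For every commutative ring $\calo$ we have
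\[\Theta_L\in\prod_{v\in S}\cali_v^{\,n}\subset\cali^{\,n\cdot\sharp S}.\]
\end{theorem}

In particular one may take $\calo=\ZZ$, and no prime has to be inverted.
The factor $e_v(\chi)$ accounts for a zero only when $\chi_v$ is unramified, so the theorem is not a consequence of Proposition \ref{prop:interp}.

\subsection{The multiplicative periods}\label{ssec:periods}

Now let $p$ be a prime number and $\calo$ the ring of integers of a finite extension of $\QQ_p$. Fix an isomorphism $\overline\QQ_p\simeq\CC$, and suppose that $\varphi$ belongs to $\pi$.
Let $\rho_\pi$ be the Galois representation of $\pi$ (see \S\ref{ssec:galois}). We assume that
\begin{equation}\label{irr}
\text{the residual representation $\bar\rho_\pi$ of $\Gamma_E$ is absolutely irreducible.}\tag{irr}
\end{equation}
Then $\rho_\pi$ has a stable $\calo$-lattice, unique up to scaling. For $v\in S$ this lattice has a $\Gamma_{F_v}$-stable filtration $\Fil^1\supset\dots\supset\Fil^{n+2}=0$ with $\gr^j\simeq\calo(j-1-n)$.
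For $1\leq i\leq n$ the extension $\Fil^i/\Fil^{i+2}$ gives a Kummer class
\[q_{v,i}\in H^1(F_v,\calo(1))=\widehat{F_v^\times}\otimes_{\ZZ_p}\calo,\]
well defined up to $\calo^\times$. These classes take the place of the Tate period.
The homomorphisms $\ord$ and $\rec_v-1$ extend $\calo$-linearly and give
\begin{align*}
\ord(q_{v,i})&\in\calo, & \rec_v(q_{v,i})-1&\in\cali_v/\cali\cali_v.
\end{align*}
We need two more conditions:
\begin{gather}
\ord(q_{v,i})\in\calo^\times\text{ for all $v\in S$ and $1\leq i\leq n$;}\tag{mon}\label{mon}\\
[F_v(\mu_p):F_v]>n\text{ for those $v\in S$ which divide $p$.}\tag{cyc}\label{cyc}
\end{gather}

\subsection{The leading term formula}

\begin{theorem}\label{thm:lead}
Assume \eqref{irr}, \eqref{mon} and \eqref{cyc}. Then
\[\Theta_L\equiv\scrp\cdot\prod_{v\in S}\prod_{i=1}^n\frac{\rec_v(q_{v,i})-1}{\ord(q_{v,i})}\qquad\Bigl(\mathrm{mod}\ \ \cali\prod_{v\in S}\cali_v^{\,n}\Bigr).\]
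\end{theorem}

\begin{corollary}\label{cor}
Keep the assumptions of Theorem \ref{thm:lead}.
\begin{enumerate}
\item Suppose that $p>n$ and that $\rho_\pi$ is the $n$-th symmetric power of $H^1$ of an elliptic curve over $F$, with split multiplicative reduction and Tate period $q_v$ at each $v\in S$. Then
\[\Theta_L\equiv\scrp\cdot\prod_{v\in S}\Bigl(\frac{\rec_v(q_v)-1}{\ord(q_v)}\Bigr)^n\qquad\Bigl(\mathrm{mod}\ \ \cali\prod_{v\in S}\cali_v^{\,n}\Bigr).\]
\item Let $\chi$ be a character of $\calg$ of $p$-power order with $\chi_v\neq1$ for all $v\in S$. Suppose that $\scrp\in\calo^\times$ and that each $q_{v,i}$ maps to a generator of $\chi_v(F_v^\times)\otimes\calo$. Then $\chi(\Theta_L)\neq0$. In the situation of Proposition \ref{prop:interp} it follows that $L\bigl(\frac12,\pi\times\sigma\otimes\chi\bigr)\neq0$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The case of main interest is that of places $v\nmid p$ which ramify in a $p$-extension $L$, so that $\mathbf Nv\equiv1\pmod p$. Theorem \ref{thm:lead} then involves the tame parts of the $q_{v,i}$. It cannot be obtained by differentiating a $p$-adic $L$-function.
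\item For elliptic curves over $\QQ$ the refined formula has been studied by de Shalit \cite{dS}, Lecouturier \cite{Lec}, and Bullach and Honnor \cite{BH}. Its $p$-adic counterpart is the theorem of Greenberg and Stevens \cite{GS}.
\item The work closest to ours is that of Bergunde and Gehrmann \cite{BG}, which refines \cite{BD99} and treats anticyclotomic Stickelberger elements on quaternion algebras. This corresponds to $n=1$. They compare automorphic periods with Tate periods by the uniformization of Shimura curves, whereas we use Galois representations.
\item Liu \cite{Liu} has constructed anticyclotomic $p$-adic $L$-functions for $\U(n+1)\times\U(n)$ from periods of the kind used here. We know of no earlier result of Mazur--Tate type for these groups when $n\geq2$.
\item We treat only the trivial zeros, and only the trivial weight. If $\scrp=0$, then Theorem \ref{thm:lead} gives one more zero, but we do not relate the order of vanishing to the rank of a Selmer group. We do not prove a leading term formula at the primes $p$ where \eqref{irr}, \eqref{mon} or \eqref{cyc} fails. On the other hand, $\varphi'$ need not be an eigenform, and $p$ may be a congruence prime for $\pi$.
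\end{enumerate}
\end{remark}

\subsection{Outline of the proofs}

There are three steps.
\begin{itemize}
\item[(i)] In Section \ref{sec:2} we enlarge the open orbit to a sum of line bundles over $H_S/T$, where $T$ is the diagonal torus. This expresses $\Theta_L$ as a cup product of $n\cdot\sharp S$ classes of degree one. Theorem \ref{thm:van} follows, and the leading term becomes a multilinear form in $n\cdot\sharp S$ logarithms.
\item[(ii)] In Section \ref{sec:3} we show that this form vanishes as soon as $\varphi$ extends to a certain extension of the Steinberg representation attached to one of the logarithms.
\item[(iii)] In Section \ref{sec:4} we construct this extension of $\varphi$ for the logarithm which kills $q_{v,i}$.
\end{itemize}
The cocycles in (i), and their use to produce powers of augmentation ideals, are due to Spie\ss\ \cite{Sp} and to Dasgupta and Spie\ss\ \cite{DS}.
The extensions in (ii) are smooth variants of those of Ding \cite{Ding} and Gehrmann \cite{Geh}, which generalize a construction of Breuil.
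In (iii) we follow de Shalit \cite{dS} in using diamond operators as a substitute for the weight variable of \cite{GS}, and Gehrmann and Rosso \cite{GR} in passing through a deformed principal series.
The new points are the torus fibration in (i), the regularization in (ii), and a form of (iii) which needs no eigenform deforming $\varphi$.
Proposition \ref{prop:interp} is not used in the proofs of the two theorems and is postponed to Section \ref{sec:5}.

\section*{Notation}

We write $\Af$ for the finite ad\`eles of $F$ and $\Af^S$ for those away from $S$.
For a finite place $v$ let $\frko_v$, $\varpi_v$ and $\mathbf Nv$ be the ring of integers, a uniformizer and the order of the residue field. Let $\widehat{F_v^\times}$ be the $p$-adic completion of $F_v^\times$.
The absolute Galois group of a field $k$ is $\Gamma_k$, and $\epsilon$ is the $p$-adic cyclotomic character.
Local class field theory sends uniformizers to geometric Frobenius elements.

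The symbols $C^\infty$ and $C_c^\infty$ denote locally constant functions and those of compact support. They have values in $\ZZ$ unless indicated otherwise. The characteristic function of $U$ is $\mathbf 1_U$.
Groups act on functions on spaces by $(gf)(x)=f(g^{-1}x)$ and on automorphic forms by right translation.
A {\it logarithm} on $F_v^\times$ is a locally constant homomorphism from $F_v^\times$ to an $\calo$-module.

\section{Theta elements as cup products}\label{sec:2}

\subsection{A partial compactification of the open orbit}\label{ssec:Y}

Put $\mathfrak a=S\times\{1,\dots,n\}$ and $r=\sharp\mathfrak a$. For $a=(v,i)$ we write $F_a=F_v$. The diagonal torus $T=\prod_aF_a^\times$ of $H_S$ acts on $\Tb=\prod_aF_a$. Let $T_0=T\cap\calk$.

We write a point of $X$ as $(\calf,\frkb)$. At each $v\in S$ the flag $\calf$ consists of subspaces $\calf_j\subset V_v^\sharp=F_v^n\oplus F_v\mathbf e$ of dimension $j$, and $\frkb$ consists of subspaces $\frkb^j\subset V_v=F_v^n$ of codimension $j$.
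Define $\iota:H_S\times\Tb\to X$ place by place by $\iota(h,y)=(\calf,\frkb)$, where
\begin{align}\label{eq:iota}
\calf_j&=\Bigl\langle\mathbf e+\sum_{k=1}^ny_kh_k,\ h_1,\dots,h_{j-1}\Bigr\rangle, & \frkb^j&=\langle h_{j+1},\dots,h_n\rangle
\end{align}
and $h_1,\dots,h_n$ are the columns of $h$. Clearly $\iota(ht,y)=\iota(h,ty)$ for $t\in T$.

\begin{lemma}\label{lem:Y}
The map $\iota$ induces an $H_S$-equivariant homeomorphism of $H_S\times_T\Tb$ onto the open set
\[Y=\{(\calf,\frkb)\in X\mid\calf_j\cap\frkb^{j-1}=0\text{ for $1\leq j\leq n$ at every $v\in S$}\}.\]
\end{lemma}

\begin{proof}
The condition for $j=1$ says that $\calf_1=\langle\mathbf e+w\rangle$ for a unique $w\in V_v$. Then $\calf$ is determined by $w$ and the flag $(\calf_{j+1}\cap V_v)_j$ of $V_v$ (cf.\ the proof of \cite[Lemma 1.1]{LLSS}).
The other conditions say that this flag is opposite to $\frkb$. Pairs of opposite flags are parametrized by $H_S/T$, and $w=\sum y_kh_k$.
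\end{proof}

We identify $H_S$ with the open orbit $H_S\times_TT$ by $h\mapsto\iota(h,(1,\dots,1))$, and put
\[Y^0=\iota\Bigl(\calk\times\prod_{v\in S}\frko_v^n\Bigr).\]

Put $\Gamma=H(F)$, $\Xi=H(\Af^S)/J^S$ and $\calz=\Xi\times H_S=H(\Af)/J^S$. Define
\begin{align*}
\mu&:C_c^\infty(\Xi\times Y)\to\calo, & \mu(\mathbf 1_x\otimes f)&=\Phi(f)(x).
\end{align*}
This map is $\Gamma$-invariant, because $\Phi(f)$ is left $\Gamma$-invariant. For an $\calo$-module $N$ it induces $\mu_N:C_c^\infty(\Xi\times Y,N)\to N$.
By \eqref{neat} the group $\Gamma$ acts freely on the discrete set $\calz/\calk$, with finitely many orbits. Choose a fundamental domain $\mathfrak F\subset\calz$ which is a finite union of $\calk$-cosets. Then
\begin{equation}\label{eq:theta}
\Theta_L=\mu_{\calo[\calg]}(\kappa\cdot\mathbf 1_{\mathfrak F}).
\end{equation}

\subsection{The fundamental class}

For a smooth $T$-module $M$ let $\ind M$ be the module of locally constant functions $f:\calz\to M$ which satisfy $f(zt)=t^{-1}f(z)$ and have compact support modulo $T$.
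It carries an action of $\Gamma$ and a smooth action of $H_S$. The functor $\ind$ is exact, since $\calz\to\calz/T$ has a continuous section. We have
\begin{align*}
\ind C_c^\infty(T/T_0)&=C_c^\infty(\calz/T_0), & \ind C_c^\infty(\Tb,N)&=C_c^\infty(\Xi\times Y,N).
\end{align*}
A class $z\in\Ext_T^r(\ZZ,M)$ in the category of smooth $T$-modules gives an iterated connecting map
\[z_*:H_r(\Gamma,\ind\ZZ)\to H_0(\Gamma,\ind M),\]
which is additive in $z$ and natural in $M$.

Fix an ordering of $\mathfrak a$. Suppose that we are given extensions $0\to M_a\to M_a'\to\ZZ\to0$ of smooth $F_a^\times$-modules, with classes $z_a$. They split as sequences of abelian groups. Hence the tensor product of the complexes $[M_a\to M_a']$ is a resolution of $\ZZ$, and it defines the cup product
\[\textstyle\bigcup_az_a\in\Ext^r_T\bigl(\ZZ,\bigotimes_aM_a\bigr).\]
This product is additive in each $z_a$ and natural in each $M_a$.

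For $a=(v,i)$ let $\eta_a$ be the class of
\[0\to C_c^\infty(F_a^\times)^{\frko_v^\times}\to C_c^\infty(F_a)^{\frko_v^\times}\xrightarrow{f\mapsto f(0)}\ZZ\to0.\]
It is represented by the cocycle $t\mapsto\mathbf 1_{t\frko_v}-\mathbf 1_{\frko_v}$. Put $\eta=\bigcup_a\eta_a\in\Ext_T^r(\ZZ,C_c^\infty(T/T_0))$.

\begin{lemma}\label{lem:xi}
There is a unique $\xi\in H_r(\Gamma,\ind\ZZ)$ such that $\eta_*\xi$ is the class of $\mathbf 1_{\mathfrak F}$.
\end{lemma}

\begin{proof}
The first two terms of the sequence above are free of rank one over $\ZZ[F_a^\times/\frko_v^\times]$, with bases $\mathbf 1_{\frko_v^\times}$ and $\mathbf 1_{\frko_v}$, and $\mathbf 1_{\frko_v^\times}=(1-\varpi_v)\mathbf 1_{\frko_v}$.
Thus $\eta$ is given by the Koszul resolution of $\ZZ$ over $\ZZ[T/T_0]$.
The functor $\ind$ turns its terms into sums of copies of $C_c^\infty(\calz/T_0)$. This $\Gamma$-module is induced from the trivial subgroup. So it has no higher homology, and its coinvariants are $C^\infty(\Gamma\backslash\calz/T_0)$.
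It follows that $\eta_*$ is an isomorphism onto the kernel of the first Koszul differential, which consists of the $T$-invariant functions on $\Gamma\backslash\calz/T_0$. The class of $\mathbf 1_{\mathfrak F}$ is the constant function $1$.
\end{proof}

Let $N$ be an $\calo[\calg]$-module. We write $C_c^\infty(\Tb,N)(\kappa)$ for $C_c^\infty(\Tb,N)$ with the twisted action $(tf)(y)=\kappa(t)f(t^{-1}y)$.
An element $f$ of its induction gives a well-defined function $(z,y)\mapsto\kappa(z)f(z)(y)$ on $\calz\times_T\Tb=\Xi\times Y$. This construction is $\Gamma$-equivariant as $\kappa(\Gamma)=1$. Composing it with $\mu_N$, we define
\begin{align*}
\langle z\rangle_N&=\mu_N(z_*\xi)\in N, & z&\in\Ext_T^r\bigl(\ZZ,C_c^\infty(\Tb,N)(\kappa)\bigr).
\end{align*}
It is natural in $N$. An $\calo$-module is regarded as an $\calo[\calg]$-module with trivial action of $\calg$, in which case there is no twist.

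\subsection{Derived periods}

Let $a=(v,i)$ and let $\lambda:F_a^\times\to A$ be a logarithm.
Let $\call_\lambda(F_a)$ be the module of pairs $(c,g)\in\ZZ\times C^\infty(F_a^\times,A)$ such that $g(y)=0$ for large $|y|$ and $g-c\lambda$ is constant near $0$. It is a smooth extension
\begin{equation}\label{eq:log}
0\to C_c^\infty(F_a,A)\to\call_\lambda(F_a)\to\ZZ\to0.
\end{equation}
Its class $z(\lambda)$ is represented by the cocycle
\begin{equation}\label{eq:cocycle}
t\mapsto\bigl[y\mapsto\lambda(y/t)\mathbf 1_{t\frko_v}(y)-\lambda(y)\mathbf 1_{\frko_v}(y)\bigr].
\end{equation}

\begin{definition}
Given logarithms $\lambda_a:F_a^\times\to A_a$ for $a\in\mathfrak a$, we put
\[\scrp\bigl((\lambda_a)_a\bigr)=\bigl\langle\textstyle\bigcup_az(\lambda_a)\bigr\rangle\in\bigotimes_aA_a,\]
where the tensor product is taken over $\calo$.
\end{definition}

This derived period is additive in each $\lambda_a$ and commutes with $\calo$-linear maps of each $A_a$.

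Let $\jmath:C_c^\infty(T/T_0)\to C_c^\infty(\Tb)$ be the $T$-linear map which sends $\bigotimes_a\mathbf 1_{\frko_v^\times}$ to $\bigotimes_a\mathbf 1_{\frko_v}$. It induces an $H_S$-equivariant map
\begin{align}\label{eq:j}
\jmath&:C_c^\infty(H_S/T_0)\to C_c^\infty(Y), & \jmath(\mathbf 1_\calk)&=\mathbf 1_{Y^0}.
\end{align}

\begin{lemma}\label{lem:ord}
$\scrp(\ord,\dots,\ord)=\scrp$.
\end{lemma}

\begin{proof}
Use the lift $(\ord+1)\mathbf 1_{\frko_v}$ of $1$ in \eqref{eq:log}. The resulting cocycle vanishes on $\frko_v^\times$ and has the value $-\mathbf 1_{\frko_v}$ at $\varpi_v$. The cocycle of $\eta_a$ vanishes on $\frko_v^\times$ and has the value $-\mathbf 1_{\frko_v^\times}$ at $\varpi_v$.
Hence $\bigcup_az(\ord)$ is the push-forward of $\eta$ by $\jmath$. By Lemma \ref{lem:xi} the left hand side is $\mu(\jmath(\mathbf 1_{\mathfrak F}))$, which equals $\scrp$ by \eqref{eq:j}.
\end{proof}

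\subsection{Proof of Theorem \ref{thm:van}}

For $a=(v,i)$ let $\ell_a:F_a^\times\to\cali_v/\cali\cali_v$ be the logarithm $\rec_v-1$. The following result contains Theorem \ref{thm:van}.

\begin{proposition}\label{prop:cup}
Let $N$ be the tensor product over $\calo[\calg]$ of the ideals $\cali_v$, indexed by $(v,i)\in\mathfrak a$.
There is an element $\widetilde\Theta\in N$ whose image under the multiplication map $N\to\calo[\calg]$ is $\Theta_L$, and whose image in $N/\cali N=\bigotimes_a\cali_v/\cali\cali_v$ is $\scrp((\ell_a)_a)$.
\end{proposition}

\begin{proof}
Write $\kappa_v=\rec_v$. Multiplication by $\kappa_v$ is an equivariant map
\[C_c^\infty(F_a^\times)\to C_c^\infty(F_a,\calo[\calg])(\kappa).\]
Let $\eta_a'$ be the image of $\eta_a$. Lemma \ref{lem:xi} and \eqref{eq:theta} give $\Theta_L=\langle\bigcup_a\eta_a'\rangle$.

The class $\eta_a'$ is represented by $t\mapsto\kappa_v\cdot(\mathbf 1_{t\frko_v}-\mathbf 1_{\frko_v})$. Subtract the coboundary $t\mapsto\kappa_v(t)\mathbf 1_{t\frko_v}-\mathbf 1_{\frko_v}$. We obtain the cocycle
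\[z_a(t)(y)=(\kappa_v(y)-\kappa_v(t))\mathbf 1_{t\frko_v}(y)-(\kappa_v(y)-1)\mathbf 1_{\frko_v}(y),\]
whose value for $y$ near $0$ is $1-\kappa_v(t)$. It takes values in $C_c^\infty(F_a,\cali_v)(\kappa)$. Modulo $\cali\cali_v$ it is the cocycle \eqref{eq:cocycle} for $\ell_a$.
By naturality $\widetilde\Theta=\langle\bigcup_az_a\rangle_N$ has the required properties.
\end{proof}

\section{Regularization of logarithmic singularities}\label{sec:3}

\subsection{Extensions of the Steinberg representation}

Fix $a=(v,i)\in\mathfrak a$ and a logarithm $\lambda:F_v^\times\to A$.
Write $X_G=G_S/B$, where $B$ is the upper triangular Borel subgroup.
Let $P\supset B$ be the parabolic subgroup such that $G_S/B\to G_S/P$ forgets $\calf_i$ at $v$.
For $b\in B$ let $\omega(b)\in F_v^\times$ be the product of the first $i$ diagonal entries of $b_v$.

Let $\cale_\lambda$ be the smooth $G_S$-module of pairs $(f,g)\in C^\infty(G_S/P)\times C^\infty(G_S,A)$ such that
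\begin{align*}
g(xb)&=g(x)+f(x)\lambda(\omega(b)) & (x&\in G_S,\ b\in B).
\end{align*}
The pairs with $f=0$ form the submodule $C^\infty(X_G,A)$. Let $\mathcal N$ be the sum of its submodules $C^\infty(G_S/Q,A)$ over the parabolic subgroups $Q\supsetneq B$.
The form $\varphi$ induces a map $\varphi_A:C^\infty(X_G,A)\to\cala_G(A)$ which kills $\mathcal N$.

\begin{definition}
We say that $\varphi$ {\it lifts along $\lambda$ at $a$} if $\varphi_A$ extends to a $G_S$-equivariant map $\widetilde\varphi:\cale_\lambda\to\cala_G(A)$.
\end{definition}

\subsection{Moving functions off the boundary divisors}

Fix $\frkb\in X_H$. All subspaces in this subsection are taken at $v$. For $1\leq j\leq n$ define divisors of $X_G$ by
\begin{align*}
D_j&=\{\calf\mid\calf_j\cap(F_v\mathbf e\oplus\frkb^j)\neq0\}, & D_j'&=\{\calf\mid\calf_j\cap\frkb^{j-1}\neq0\}.
\end{align*}
For $0\leq j\leq n$ let $W_j=W_j(\frkb)$ be the complement of $D_1,\dots,D_j,D'_{j+1},\dots,D'_n$. For $j\geq1$ let $\overline W_j$ be the complement of $D_1,\dots,D_{j-1},D'_{j+1},\dots,D'_n$. Thus
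\begin{align*}
W_{j-1}&=\overline W_j\setminus D_j', & W_j&=\overline W_j\setminus D_j.
\end{align*}
By Lemma \ref{lem:Y} the fibre of $Y$ over $\frkb$ is open in $W_0$.

\begin{lemma}\label{lem:sections}
The set $\overline W_j$ is a union of fibres of the $\mathbb P^1$-fibration which forgets $\calf_j$. On $\overline W_j$ the divisors $D_j$ and $D_j'$ are disjoint sections of this fibration.
\end{lemma}

\begin{proof}
The definition of $\overline W_j$ does not involve $\calf_j$. Put $U=F_v\mathbf e\oplus\frkb^{j-1}$. On $\overline W_j$ we have
\[V_v^\sharp=\calf_{j-1}\oplus U=\calf_{j+1}\oplus\frkb^j.\]
Hence the plane $\calf_{j+1}\cap U$ maps isomorphically onto both $\calf_{j+1}/\calf_{j-1}$ and $U/\frkb^j$. This identifies each fibre with the projective line of $U/\frkb^j$. The divisors $D_j$ and $D_j'$ correspond to the distinct lines $F_v\mathbf e$ and $\frkb^{j-1}/\frkb^j$.
\end{proof}

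Let $s_j:\overline W_j\to D_j\cap\overline W_j$ be the retraction along the fibres. It is a proper map.

For $x\in G_S$ let $d(x)$ be the determinant of the images of the first $i$ columns of $x_v$ in $V_v^\sharp/(F_v\mathbf e\oplus\frkb^i)$. The function $d$ is defined up to a non-zero scalar. It vanishes exactly over $D_i$, and $d(xb)=d(x)\omega(b)$.
By a {\it local equation} of $D_i$ we mean the composite of $d$ with a continuous local section of $G_S\to X_G$. Two local equations differ by a continuous unit.

For an open set $W\subset X_G$ let $\call_\lambda(W)$ be the module of pairs
\[(c,g)\in C^\infty(W\cap D_i)\times C^\infty(W\setminus D_i,A)\]
which vanish outside a compact subset of $W$ and satisfy the following condition: if $x\in W\cap D_i$ and $d'$ is a local equation at $x$, then $g-c(x)\lambda(d')$ is constant near $x$.
Since $D_i$ is nowhere dense, the pairs with $c=0$ form the submodule $C_c^\infty(W,A)$.

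\begin{proposition}\label{prop:reg}
There are homomorphisms $R_\frkb:\call_\lambda(W_0(\frkb))\to\cale_\lambda/\mathcal N$ for $\frkb\in X_H$ such that
\begin{enumerate}
\item $R_\frkb(u)=u\bmod\mathcal N$ for $u\in C_c^\infty(W_0(\frkb),A)$;
\item $R_{h\frkb}(hu)=hR_\frkb(u)$ for $h\in H_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j<i$. The map $s_j$ does not change $\calf_i$. Therefore $s_j^{-1}(D_i)=D_i\cap\overline W_j$, and $s_j$ pulls back local equations to local equations. So $s_j^*$ acts on $\call_\lambda(\overline W_j)$.

We claim that $u-s_j^*u$ vanishes near each $x\in D_j\cap\overline W_j$ for $u\in\call_\lambda(\overline W_j)$. If $x\notin D_i$, this follows from $s_j(x)=x$ and local constancy. If $x\in D_i$, note in addition that $(d'\circ s_j)/d'$ extends to a continuous unit with value $1$ at $x$. It is therefore killed by $\lambda$ near $x$, and the claim follows.
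After extending by zero from $W_{j-1}$ to $\overline W_j$, we obtain
\[1-s_j^*:\call_\lambda(W_{j-1})\to\call_\lambda(W_j).\]

For $u\in\call_\lambda(W_0)$ put
\[(c,g)=(1-s_{i-1}^*)\cdots(1-s_1^*)u\in\call_\lambda(W_{i-1})\subset\call_\lambda(\overline W_i).\]
By Lemma \ref{lem:sections} the function $f=c\circ s_i$, extended by zero, lies in $C^\infty(G_S/P)$ and agrees with $c$ on $D_i$.
Hence $g-f\cdot(\lambda\circ d)$ extends uniquely to a locally constant function $g^\natural$ on $G_S$. It satisfies $g^\natural(xb)=g^\natural(x)-f(x)\lambda(\omega(b))$. We define
\[R_\frkb(u)=(-f,g^\natural)\bmod\mathcal N.\]
Rescaling $d$ changes $g^\natural$ by an element of $C^\infty(G_S/P,A)\subset\mathcal N$. Thus $R_\frkb$ depends only on $\frkb$ and $\mathbf e$, which gives (2).
If $u\in C_c^\infty(W_0,A)$, then $f=0$, and each function subtracted in forming $g$ is constant along the fibres of a $\mathbb P^1$-fibration and so lies in $\mathcal N$. This gives (1).
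\end{proof}

\subsection{A vanishing criterion}

\begin{proposition}\label{prop:vanish}
If $\varphi$ lifts along $\lambda$ at $a$, then $\scrp((\lambda_b)_b)=0$ for every family of logarithms with $\lambda_a=\lambda$.
\end{proposition}

\begin{proof}
Put $M=\call_\lambda(F_a)\otimes\bigotimes_{b\neq a}C_c^\infty(F_b)$. This module contains $C_c^\infty(\Tb,A)$.
The class $z(\lambda)$ becomes zero in $\Ext^1(\ZZ,\call_\lambda(F_a))$. Hence $\bigcup_bz(\lambda_b)$ becomes zero with coefficients in $M\otimes\bigotimes_{b\neq a}A_b$.
It is therefore enough to extend $\mu_A$ to a $\Gamma$-invariant homomorphism $\widetilde\mu:\ind M\to A$.

An element $u\in\ind M$ is a compactly supported function on $\Xi\times Y$ with a logarithmic singularity along $y_a=0$.
By \eqref{eq:iota} the coordinate $y_a$ is a local equation of $D_i$ on each fibre of $Y\to X_H$.
So $u$ restricts to an element $u_{x,\frkb}\in\call_\lambda(W_0(\frkb))$ for each $x\in\Xi$ and $\frkb\in X_H$. Put
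\[u_x^\flat(\frkb)=\widetilde\varphi\bigl(R_\frkb(u_{x,\frkb})\bigr)(x)\in A.\]
If $h\in H_S$ is close to $1$, then it fixes both $u$ and $R_\frkb(u_{x,\frkb})$. Proposition \ref{prop:reg}(2) then gives $u_x^\flat(h\frkb)=u_x^\flat(\frkb)$. Thus $u_x^\flat\in C^\infty(X_H,A)$, and we can define
\[\widetilde\mu(u)=\sum_{x\in\Xi}\varphi'_A(u_x^\flat)(x).\]
The sum is finite. Proposition \ref{prop:reg}(1) shows that $\widetilde\mu$ extends $\mu_A$.

Let $\gamma\in\Gamma$. The values of $\widetilde\varphi$ are left $G(F)$-invariant, so Proposition \ref{prop:reg}(2) gives $(\gamma u)^\flat_{\gamma x}=\gamma u_x^\flat$. The values of $\varphi'_A$ are left $H(F)$-invariant, so $\widetilde\mu(\gamma u)=\widetilde\mu(u)$.
\end{proof}

\section{First order deformations of Steinberg forms}\label{sec:4}

In this section we use the notation of \S\ref{ssec:periods} and assume \eqref{irr}, \eqref{mon} and \eqref{cyc}.

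\subsection{Hecke modules}\label{ssec:hecke}

Fix $a=(v,i)$ and an integer $m\geq1$, with $m=1$ if $v\nmid p$. Let $\Delta$ be the maximal $p$-quotient of $(\frko_v/\varpi_v^m)^\times$.
Let $\Iw\subset\prod_{u\in S}\GL_{n+1}(\frko_u)$ be the subgroup of elements which are {\it lower} triangular modulo $\varpi_v^m$ at $v$, and modulo $\varpi_u$ at $u\neq v$.
The $(i,i)$-entry at $v$ defines a surjection $\Iw\to\Delta$. Let $\Iw_1$ be its kernel.

Let $T_G$ be the diagonal torus of $G_S$ and $N_0$ the group of lower unipotent elements of $\Iw$. Put $T^+=\{t\in T_G\mid tN_0t^{-1}\subset N_0\}$. The operators
\[U_t=\sum_{\nu\in N_0/tN_0t^{-1}}\nu t\]
define an action of the monoid $T^+$ on the $\Iw_1$-invariants of any smooth $G_S$-module.
The form $\varphi_0=\varphi(\mathbf 1_{N_0B/B})$ is fixed by $\Iw$ and by all $U_t$.

Consider the $\calo$-algebra generated by the $U_t$ and by the spherical Hecke operators at almost all split places. Let $\mathfrak m$ be its maximal ideal attached to $\varphi_0$. Put
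\begin{align*}
M_1&=\cala_G(\calo)^{\Iw_1}_{\mathfrak m}, & M&=M_1^\Delta,
\end{align*}
and let $\mathbf T$ be the image of the Hecke algebra in $\mathrm{End}(M_1)$.
By \eqref{neat} the module $M_1$ is free over $\calo[\Delta]$.
Since $U_t\equiv1\pmod{\mathfrak m}$, the map $t\mapsto U_t$ extends to a character
\[\delta=(\delta_{u,j})_{u\in S,\,1\leq j\leq n+1}:T_G\to\mathbf T^\times.\]
We also regard $\delta_{u,j}$ as a character of $\Gamma_{F_u}$.

\subsection{Galois representations}\label{ssec:galois}

We use the following known facts. An irreducible automorphic representation $\pi'$ of $G$ with trivial archimedean part has a base change to $\GL_{n+1}$ over $E$ \cite{Lab,KMSW}. It has a semisimple representation $\rho_{\pi'}:\Gamma_E\to\GL_{n+1}(\overline\QQ_p)$ which matches its Hecke polynomials at almost all split places \cite{CH}. Suppose that $\rho_{\pi'}$ is irreducible, so that the base change is cuspidal, and let $u\in S$.
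\begin{itemize}
\item[(G1)] If $u\nmid p$, then $\pi'_u$ is generic, and the Frobenius semisimple Weil--Deligne representation of $\rho_{\pi'}|_{\Gamma_{F_u}}$ is the Langlands parameter of $\pi'_u\otimes|\det|^{-n/2}$ \cite{Car}.
\item[(G2)] If $u\mid p$, then the $U_t$ at $u$ act semisimply on the part of the $\Iw_1$-invariants where their eigenvalues are units. If $(\delta'_j)_j$ is an eigencharacter on this part, then $\rho_{\pi'}|_{\Gamma_{F_u}}$ has a decreasing filtration with $\gr^j\simeq\delta'_j\epsilon^{j-1-n}$. See \cite[Corollary 2.33, Lemma 5.4]{Ger} and \cite[Theorem 2.4]{Th}, where the opposite Borel subgroup is used.
\end{itemize}

\begin{proposition}\label{prop:flag}
The ring $\mathbf T$ is reduced. There is a representation $\rho:\Gamma_E\to\GL_{n+1}(\mathbf T)$ which specializes to $\rho_{\pi'}$ for every $\pi'$ contributing to $M_1$.
For each $u\in S$ it has a decreasing $\Gamma_{F_u}$-stable filtration with $\gr^j\simeq\mathbf T(\delta_{u,j}\epsilon^{j-1-n})$.
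\end{proposition}

\begin{proof}
We first choose $\tau\in\Gamma_{F_u}$ such that $\bar\rho_\pi(\tau)$ has a cyclic vector.
If $u\mid p$, then \eqref{cyc} gives an element for which the $\epsilon^{j-1-n}(\tau)$ are distinct modulo $p$.
If $u\nmid p$, take an element of inertia which generates the quotient $\ZZ_p(1)$. Then $\rho_\pi(\tau)-1$ maps $\gr^j$ to $\gr^{j+1}$ by a unit multiple of $\ord(q_{u,j})$. So $\bar\rho_\pi(\tau)$ is regular unipotent by \eqref{mon}.

Let $\pi'$ contribute to $M_1$. Then $\bar\rho_{\pi'}\simeq\bar\rho_\pi$. Hence $\rho_{\pi'}$ is irreducible and $\rho_{\pi'}(\tau)$ has a cyclic vector. We claim that the conclusions of (G2) hold for $u\nmid p$ as well.

As $\pi'_u$ has a vector fixed by $\Iw_1$, it is a subquotient of a principal series in which at most one character is ramified. A ramified character can occur only for $u=v$, and its restriction to $\frko_v^\times$ factors through $\Delta$.
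By (G1), inertia acts on $\rho_{\pi'}$ through $\ZZ_p(1)$. Each eigenvalue of $\rho_{\pi'}(\tau)$ has a single Jordan block. It follows that
\[\pi'_u\simeq\St_{n+1}\otimes\psi\qquad\text{or}\qquad\pi'_u\simeq(\St_n\otimes\psi)\times\chi,\]
where $\psi$ is unramified and $\chi$ is ramified.

The invariants of the pro-unipotent radical of the Iwahori subgroup are isomorphic to the Jacquet module. In the first case this is a line. In the second case its exponents are obtained by inserting $\chi$ into the exponent of $\St_n\otimes\psi$, and only the one with $\chi$ in the $i$-th position is fixed by $\Iw_1$. So in both cases the $\Iw_1$-invariants form a line.
Let $(\delta'_j)_j$ be the eigencharacter on this line. By Lemma \ref{lem:poisson}, $\pi'_u$ is a quotient of the normalized induction of the characters $\delta'_j|\cdot|^{j-1-n/2}$. The unramified ones among them therefore form a segment with increasing exponents.
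Now (G1) shows that the Steinberg summand of $\rho_{\pi'}|_{\Gamma_{F_u}}$ has a decreasing filtration whose graded pieces are the unramified $\delta'_j\epsilon^{j-1-n}$, in the order of $j$. In the second case the remaining summand is $\delta'_i\epsilon^{i-1-n}$. This proves the claim.

Thus all generators of $\mathbf T$ act semisimply on $M_1\otimes\overline\QQ_p$, and $\mathbf T$ is reduced. The representation $\rho$ exists by \eqref{irr}, the Chebotarev density theorem and Carayol's theorem \cite{Cy}.

Put $d_j=(\delta_{u,j}\epsilon^{j-1-n})(\tau)\in\mathbf T$. The characteristic polynomial of $\rho(\tau)$ is $\prod_j(x-d_j)$, since this holds at each $\overline\QQ_p$-point of $\mathbf T$. By Nakayama's lemma
\[\mathbf T^{n+1}\simeq\mathbf T[x]\big/\textstyle\prod_j(x-d_j),\]
with $\tau$ acting as $x$. Let $\Fil^j$ be the $\mathbf T[x]$-submodule generated by $\prod_{k<j}(x-d_k)$. Then $\gr^j$ is free of rank one, and $\tau$ acts on it by $d_j$.
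Over a field, a cyclic endomorphism has only one stable flag with a given ordered list of eigenvalues. So at each $\overline\QQ_p$-point $\Fil^\bullet$ specializes to the $\Gamma_{F_u}$-stable flag found above.
Since $\mathbf T$ is reduced and flat over $\calo$, the filtration is $\Gamma_{F_u}$-stable and has the stated graded pieces.
\end{proof}

\subsection{A cup product relation}

Let $u\in S$ and $1\leq j\leq n$. Put $\beta=\beta_{u,j}=\delta_{u,j}^{}\delta_{u,j+1}^{-1}$. The extension $\Fil^j/\Fil^{j+2}$ gives a class
\[\mathbf q\in H^1(F_u,\mathbf T(\beta^{-1}\epsilon)).\]
At the point of $\pi$ it specializes to a unit multiple of $q_{u,j}$. The next lemma is the argument of Greenberg and Stevens \cite{GS} with finite coefficients.

\begin{lemma}\label{lem:gs}
Let $N$ be a finitely generated $\mathbf T$-module and $N'$ a finite submodule. Suppose that $\beta$ acts trivially on $N'$ and on $N/N'$, so that $\beta-1$ defines a homomorphism $\Lambda:F_u^\times\to\Hom_{\mathbf T}(N/N',N')$.
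Then for each $x\in N$ the image of $\mathbf q\cdot x$ in
\[H^1(F_u,(N/N')(1))=\widehat{F_u^\times}\otimes_{\ZZ_p}N/N'\]
is killed by the map $y\otimes w\mapsto\Lambda(y)w$.
\end{lemma}

\begin{proof}
This image comes from $H^1(F_u,N(\beta^{-1}\epsilon))$. It is thus killed by the connecting map to $H^2(F_u,N'(1))=N'$. Up to sign, the connecting map is the cup product with $\Lambda$. By local class field theory this cup product is $y\otimes w\mapsto\pm\Lambda(y)w$.
\end{proof}

We write $\Psi$ for the map of Lemma \ref{lem:poisson}.

\begin{corollary}\label{cor:st}
Every $\beta_{u,j}$ acts trivially on $M$. Hence $T_G$ acts on $M$ through the determinant, and this action extends to $P$. The map $\Psi:\Ind_B^{G_S}M\to\cala_G(\calo)$ kills $\Ind_P^{G_S}M$.
\end{corollary}

\begin{proof}
Let $\mathbf T\to\calo'$ be a system of eigenvalues occurring in $M$, where $\calo'$ is a discrete valuation ring finite over $\calo$, with uniformizer $\varpi'$. The specialization $\beta'$ of $\beta$ is unramified and is trivial modulo $\varpi'$.
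Suppose that $\beta'\neq1$, and let $k\geq1$ be the valuation of $\beta'(\varpi_u)-1$. Apply Lemma \ref{lem:gs} to
\begin{align*}
N&=\calo'/\varpi'^{\,k+1}, & N'&=\varpi'^{\,k}N, & x&=1.
\end{align*}
Here $\Lambda(y)$ is multiplication by $\ord(y)(\beta'(\varpi_u)-1)$. Modulo $\varpi'$ the class $\mathbf q$ is a unit multiple of $q_{u,j}$. The lemma gives $\ord(q_{u,j})\equiv0\pmod{\varpi'}$, contrary to \eqref{mon}.
As $\mathbf T$ acts semisimply on $M\otimes\overline\QQ_p$, the first assertion follows.

The last assertion may be checked over $\overline\QQ_p\simeq\CC$. There $\Ind_B^{G_S}M$ is a sum of twists of $C^\infty(X_G,\CC)$ by characters of $G_S$, and $\cala_G(\CC)$ is a semisimple $G_S$-module.
The maximal semisimple quotient of $C^\infty(X_G,\CC)$ is the Steinberg representation, in which $C^\infty(G_S/P,\CC)$ maps to zero.
\end{proof}

\subsection{Construction of the lift}

Put $A=\Delta\otimes_\ZZ\calo$. By \eqref{mon} we have
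\begin{equation}\label{eq:split}
\widehat{F_v^\times}\otimes\calo=(\widehat{\frko_v^\times}\otimes\calo)\oplus\calo q_{v,i}.
\end{equation}
Hence there is a unique logarithm $\lambda^\circ:F_v^\times\to A$ which is the natural map on $\frko_v^\times$ and whose $\calo$-linear extension kills $q_{v,i}$.

\begin{proposition}\label{prop:lift}
The form $\varphi$ lifts along $\lambda^\circ$ at $a$.
\end{proposition}

\begin{proof}
Tensor products in this proof are over $\calo$. Put
\[N=\{(f_0,f_1)\in M\oplus(M_1\otimes A)\mid yf_1-f_1=f_0\otimes y\text{ for all }y\in\Delta\}.\]
Since $M_1$ is free over $\calo[\Delta]$, we have $H^0(\Delta,M_1\otimes A)=M\otimes A$ and $H^1(\Delta,M_1\otimes A)=0$. This gives an exact sequence of $\mathbf T$-modules
\[0\to M\otimes A\to N\to M\to0.\]
Choose a lift $x=(\varphi_0,\varphi_1)\in N$ of $\varphi_0$. Then
\[c(t)=\delta(t)\varphi_1-\varphi_1\]
is a cocycle of $T_G$ with values in $M\otimes A$.

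Let $\alpha^\vee:F_v^\times\to T_G$ be the $i$-th simple coroot at $v$. Thus $\delta\circ\alpha^\vee=\beta_{v,i}$ and $\omega(\alpha^\vee(y))=y$.
By Corollary \ref{cor:st} we may apply Lemma \ref{lem:gs} to $N$, $N'=M\otimes A$ and $x$. The image of $\mathbf q\cdot x$ is a unit multiple of $q_{v,i}\otimes\varphi_0$. So the homomorphism $c\circ\alpha^\vee$ kills $q_{v,i}$.
For $y\in\frko_v^\times$ we have $c(\alpha^\vee(y))=\varphi_0\otimes y$ by the definition of $N$. It follows from \eqref{eq:split} that $c\circ\alpha^\vee=\varphi_0\otimes\lambda^\circ$.

Consequently the cocycle
\[c'(t)=c(t)-\varphi_0\otimes\lambda^\circ(\omega(t))\]
factors through $T_G/\alpha^\vee(F_v^\times)$. This group is a quotient of $P$, so we may regard $c'$ as a cocycle of $P$ with values in $M\otimes A$.

Let $(f,g)\in\cale_{\lambda^\circ}$. Using a continuous section of $G_S\to G_S/P$, choose a locally constant function $g':G_S\to M\otimes A$ such that
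\begin{align*}
g'(zb)&=b^{-1}g'(z)+f(z)c'(b^{-1}) & (z&\in G_S,\ b\in P).
\end{align*}
It is unique up to an element of $\Ind_P^{G_S}(M\otimes A)$. Put
\[\phi=\varphi_0\otimes g-f\varphi_1-g':G_S\to M_1\otimes A.\]
For $b\in B$ we have $c(b^{-1})=c'(b^{-1})-\varphi_0\otimes\lambda^\circ(\omega(b))$, and hence
\[\phi(zb)=\varphi_0\otimes g(z)-f(z)\bigl(\varphi_1+c(b^{-1})\bigr)-b^{-1}g'(z)=b^{-1}\phi(z).\]
Thus $\phi\in\Ind_B^{G_S}(M_1\otimes A)$. As $M_1\otimes A\subset\cala_G(A)^{\Iw_1}$, we can put $\widetilde\varphi(f,g)=\Psi(\phi)$.

By Corollary \ref{cor:st} the map $\Psi$ kills $\Ind_P^{G_S}(M\otimes A)=(\Ind_P^{G_S}M)\otimes A$. So $\widetilde\varphi(f,g)$ is independent of $g'$, and $\widetilde\varphi$ is additive and $G_S$-equivariant.
If $f=0$, we may take $g'=0$. Then $\widetilde\varphi(0,g)=\varphi_A(g)$ by the uniqueness in Lemma \ref{lem:poisson}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lead}}

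Fix $a=(v,i)$. The module $\cali_v/\cali\cali_v$ is a finite $p$-group. So the restriction of $\ell_a$ to $\frko_v^\times$ factors through $\Delta$ for a suitable $m$, and $m=1$ suffices if $v\nmid p$. Let $w:A\to\cali_v/\cali\cali_v$ be the induced $\calo$-linear map. Comparing the two sides on each summand of \eqref{eq:split}, we see that
\[\ell_a=w\circ\lambda^\circ+\frac{\ell_a(q_{v,i})}{\ord(q_{v,i})}\cdot\ord.\]
By Propositions \ref{prop:lift} and \ref{prop:vanish} the first term contributes nothing to the derived period, whatever the other logarithms are. We apply this to each $a$ in turn and get
\[\scrp\bigl((\ell_a)_a\bigr)=\scrp(\ord,\dots,\ord)\cdot\bigotimes_{a=(v,i)}\frac{\ell_a(q_{v,i})}{\ord(q_{v,i})}.\]
The theorem now follows from Lemma \ref{lem:ord} and Proposition \ref{prop:cup}.\qed

\subsection{Proof of Corollary \ref{cor}}

(1) By Tate's uniformization, $H^1$ of the curve is at $v$ a twist of the Kummer extension attached to $q_v$. In the monomial basis of $\Sym^n$, the extensions between adjacent graded pieces have the classes $\pm kq_v$ for $k=1,\dots,n$, written additively. These integers $k$ are units because $p>n$, so they cancel in the formula of Theorem \ref{thm:lead}.

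(2) Let $\zeta_v\neq1$ generate $\chi_v(F_v^\times)$, and let $\mathfrak m'$ be the maximal ideal of $\overline\ZZ_p$. Then $\chi(\cali)\subset\mathfrak m'$, and $\chi(\cali_v)$ generates the ideal $(\zeta_v-1)$. If $\chi_v(y)=\zeta_v^k$, then
\[\chi_v(y)-1\equiv k(\zeta_v-1)\pmod{\mathfrak m'(\zeta_v-1)}.\]
By Theorem \ref{thm:lead} and our assumptions, $\chi(\Theta_L)$ is a unit multiple of $\prod_{v\in S}(\zeta_v-1)^n$. The last assertion follows from Proposition \ref{prop:interp}.\qed

\section{The central value formulae}\label{sec:5}

\subsection{The Ichino--Ikeda formula}

Normalize the Haar measures so that $J^S$ and $\calk$ have volume $1$. For $f\in C^\infty(X,\CC)$ put
\[\mathcal P_\chi(f)=\int_{H(F)\backslash H(\Af)}\Phi(f)(h)\chi(\kappa(h))\,dh.\]
By \eqref{neat} we have $\chi(\Theta_L)=\mathcal P_\chi(\vol(J)^{-1}\mathbf 1_J)$ and $\scrp=\mathcal P_1(\mathbf 1_{Y^0})$.

For $v\in S$ fix an additive character of $F_v$ of conductor $\frko_v$. Let $Z(\chi_v,f_v)$ be the value at $s=\frac12$ of the Rankin--Selberg integral, twisted by $\chi_v$, of the Whittaker function of $f_v$. It converges because the Steinberg representations are tempered.
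The Ichino--Ikeda integral at $v$ is a fixed positive multiple of $|Z(\chi_v,f_v)|^2$ by \cite[Proposition 4.10]{Zh}. The Ichino--Ikeda formula \cite{BLZZ,BCZ} therefore takes the form
\begin{equation}\label{eq:II}
|\mathcal P_\chi(\textstyle\bigotimes_vf_v)|^2=\displaystyle C_0\,\alpha(\chi)\,L\bigl(\tfrac12,\pi\times\sigma\otimes\chi\bigr)\prod_{v\in S}|Z^\natural(\chi_v,f_v)|^2.
\end{equation}
Here $C_0>0$ is independent of $\chi$ and $f$, and $Z^\natural$ is the quotient of $Z$ by
\[L\bigl(\tfrac12,\St_{n+1}\times\St_n\otimes\chi_v\bigr)=\prod_{k=1}^nL(k,\chi_v).\]

\subsection{Proof of Proposition \ref{prop:interp}}

We work at one place $v\in S$ and drop it from the notation for subgroups and subsets. Put $Q=\mathbf Nv$.

Consider principal series of $\GL_{n+1}$ and $\GL_n$ induced from the lower triangular Borel subgroups, with characters $(\nu_i)$ and $(\nu'_j)$. By \cite[Theorem 1.6]{LLSS}, the integral over the open orbit is equal to the Rankin--Selberg integral multiplied by $\pm\prod_{i+j\leq n+1}\gamma(s,\nu_i^{}\nu_j')$.
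This is proved there in a domain of convergence. For sections supported in the open orbit, both sides are rational in $Q^{-s}$ and in the unramified twists of the characters (see \cite{CPS}), so the identity holds for all parameters.

In our case $\nu_i^{}\nu_j'=\chi_v|\cdot|^{n+3/2-i-j}$. Hence there is a constant $C_v>0$, independent of $\chi_v$, such that
\[|Z^\natural(\chi_v,\vol(J)^{-1}\mathbf 1_J)|=C_v\prod_{k=1}^n\bigl|\gamma(k,\chi_v)^{n+1-k}L(k,\chi_v)\bigr|^{-1}.\]
If $c_v>0$, then $|\gamma(k,\chi_v)|=Q^{c_v(1/2-k)}$, and the product is $Q^{c_vn(n+1)(2n+1)/12}$.
If $\chi_v$ is unramified and $z=\chi_v(\varpi_v)$, then the product is
\[|1-z^{-1}|^n\prod_{k=1}^{n-1}\Bigl|\frac{1-Q^kz^{-1}}{1-Q^{-k}z}\Bigr|^{n-k}=|1-z|^n\,Q^{(n^3-n)/6}.\]

It remains to treat $\mathbf 1_{Y^0}$. Let $\chi_v$ be any unramified unitary character.
Since $\mathbf 1_{\frko_v^\times}=(1-\varpi_v)\mathbf 1_{\frko_v}$, the inclusion $C_c^\infty(\GL_n(F_v)/T_0)\subset C_c^\infty(Y)$ is equal to $\jmath\circ\prod_{i=1}^n(1-t_i)$. Here $t_i$ is the translation by $\varpi_v$ in the $i$-th coordinate of $T$.
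By equivariance the linear form $Z^\natural(\chi_v,\jmath(\cdot))$ is a multiple of integration against $\chi_v(\det h)^{-1}dh$, so each $t_i$ multiplies it by $z^{-1}$. Now \eqref{eq:j} gives
\[Z^\natural(\chi_v,\mathbf 1_\calk)=(1-z^{-1})^nZ^\natural(\chi_v,\mathbf 1_{Y^0}).\]
Thus $|Z^\natural(\chi_v,\mathbf 1_{Y^0})|=C_vQ^{(n^3-n)/6}$ for $z\neq1$, and for $z=1$ by continuity.
Substituting these values in \eqref{eq:II}, we obtain both formulae with $C=C_0\prod_{v\in S}C_v^2(\mathbf Nv)^{(n^3-n)/3}$.\qed

\appendix

\section{The Poisson transform}

We retain the notation of \S\ref{ssec:hecke}. Let $\mathcal V$ be a smooth $G_S$-module. Let $N\subset\mathcal V^{\Iw_1}$ be a submodule on which the operators $U_t$ act bijectively. Then $N$ is a $T_G$-module, and hence a $B$-module.
Let $\Ind_B^{G_S}N$ be the module of locally constant functions $f:G_S\to N$ with $f(gb)=b^{-1}f(g)$.
For $w\in N$ let $f_w$ be the function supported on $N_0B$ with value $w$ on $N_0$.
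The following lemma is a form of the adjunction for ordinary parts (cf.\ \cite{Em}). We give a proof which is valid for arbitrary coefficients.

\begin{lemma}\label{lem:poisson}
There is a unique $G_S$-equivariant map $\Psi:\Ind_B^{G_S}N\to\mathcal V$ with $\Psi(f_w)=w$ for all $w\in N$.
\end{lemma}

\begin{proof}
The map $w\mapsto f_w$ commutes with $\Iw$ and with the $U_t$. Write $[g,w]$ for the standard generators of the compact induction of $N$ from $\Iw$ to $G_S$. Let $\mathcal W$ be its quotient by the relations
\begin{align}\label{eq:rel}
[g,U_tw]&=\sum_{\nu\in N_0/tN_0t^{-1}}[g\nu t,w] & (t&\in T^+).
\end{align}
Both $[g,w]\mapsto gw$ and $[g,w]\mapsto gf_w$ factor through $\mathcal W$. It suffices to show that the second map is bijective.

Put $K=\prod_{u\in S}\GL_{n+1}(\frko_u)$. Fix $t\in T^+$ such that $t^lN_0t^{-l}$ shrinks to $\{1\}$ as $l\to\infty$. For large $l$ the groups $K_l=K\cap t^l\Iw\,t^{-l}$ contain $K\cap B$, and they shrink to $K\cap B$.
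If $k\in K$ and $w\neq0$, then $kt^lf_w$ has support $kK_lB$. This gives surjectivity. It also shows that a sum $\sum_j[k_jt^l,w_j]$ over distinct cosets $k_jK_l$ maps to zero only if all $w_j$ are zero. Two terms in the same coset can be combined, as $t^{-l}K_lt^l\subset\Iw$.

It is thus enough to write each $[g,w]$ as a sum of terms $[kt^{2l},w']$ for all large $l$.
For $\nu\in N_0$ write $g\nu=ksb$, where $k\in K$, the element $s$ lies in a fixed finite subset of $T_G$, and $b$ lies in a fixed compact set of upper unipotent matrices.
For large $l$ we have $t^{-l}bt^l\in\Iw$ and $t^ls^{\pm1}\in T^+$. By \eqref{eq:rel} for $t^l$, the element $[g,w]$ is a sum of terms $[kst^l,w']$.
By \eqref{eq:rel} for $t^ls^{-1}$, each of these is a sum of terms $[k\nu't^{2l},w'']$ with $\nu'\in N_0$.
\end{proof}

\end{document}
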